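# Two independent ideal classes of order 5 from a point of order 16

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K=\mathbb Q(\sqrt d)$ be an imaginary quadratic field over which some elliptic curve has a point of order 16. Derickx proved that $10\mid h(K)$ unless $d=-15$. We show that such a point forces a second, independent ideal class of order 5: the cyclic quartic field $\mathbb Q\big(\sqrt{d(2+\sqrt2)}\big)$ has class number divisible by 20, with no exceptions. We also improve $10\mid h(K)$ to $20\mid h(K)$ when the discriminant of $K$ is even. Finally, we extend the divisibility by 5 to CM extensions of any totally real field, up to finitely many exceptions.

## 1. Introduction

The curve $X=X_1(16)$ has the model
$$y^2=f(x)=x(x^2+1)(x^2+2x-1).$$
Its cusps are the points with $x=\infty$ or $f(x)(x^2-1)(x^2-2x-1)=0$. Krumm [K, Thm. 2.6.12] showed that every quadratic point of $Y_1(16)$ has $x\in\mathbb Q$. He also asked a question about class numbers, which Derickx answered as follows.

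**Theorem D** ([D, Thm. 1.2]). *If $K$ is an imaginary quadratic field and $Y_1(16)(K)\ne\emptyset$, then $h(K)$ is even. If moreover $K\neq\mathbb Q(\sqrt{-15})$, then $10\mid h(K)$.*

To my knowledge this is the best previous result. The constant 10 cannot be raised for all $K$, because $x=1/4$ gives $\mathbb Q(\sqrt{-119})$, of class number 10. However, Theorem D detects only one of two ideal classes of order 5.

Let $d<0$ be squarefree and put
$$K=\mathbb Q(\sqrt d),\qquad \eta=\sqrt{2+\sqrt2}=2\cos(\pi/8),\qquad L=\mathbb Q(\eta\sqrt d).$$
Then $L\subset K(\eta)$ is a cyclic quartic CM field with real subfield $\mathbb Q(\sqrt2)$. Let $m$ be the odd part of $|d|$. Write the quadratic character of $K$ as $\chi_2\cdot\left(\frac{\cdot}{m}\right)$, where $\chi_2$ has conductor 1, 4 or 8. Define
$$S_j=\sum_{0<n<jm/16}\Big(\frac nm\Big),\qquad \beta_d=S_1+i\chi_2(3)S_3-i\chi_2(5)S_5-\chi_2(7)S_7\in\mathbb Z[i].$$

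**Theorem 1.** *Suppose $Y_1(16)(K)\neq\emptyset$. Then, in addition to Theorem D, the following hold.*

* (a) *$\mathrm{Cl}(L)$ contains $\mathbb Z/2\times\mathbb Z/10$. In particular $20\mid h(L)$.*
* (b) *If $d\ne-15$, then $\mathrm{Cl}(K(\eta))$ contains $(\mathbb Z/5)^2$.*
* (c) *$\beta_d\equiv0\pmod{2-i}$.*
* (d) *If $K$ has even discriminant, then $\mathrm{Cl}(K)$ contains $\mathbb Z/2\times\mathbb Z/10$. In particular $20\mid h(K)$.*

Both constants 20 are optimal. For $d=-15$ we have $h(L)=20$. The value $x=2/5$ gives $d=-290$, with $h(K)=20$.

The new conditions exclude fields that Theorem D does not.

**Corollary 2.** *No elliptic curve over $\mathbb Q(\sqrt{-815})$ or $\mathbb Q(\sqrt{-1810})$ has a point of order 16 defined over that field.*

These fields have class numbers 30 and 20. The first lies just beyond the range $|d|<800$ that was completely classified by Banwait and Derickx [BD].

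Derickx notes that units confine his argument to imaginary quadratic fields. For CM fields this obstacle can be removed.

**Theorem 3.** *Let $F$ be a totally real number field. For all but finitely many totally imaginary quadratic extensions $K/F$ with $X(K)\ne X(F)$, we have $5\mid h(K)/h(F)$. If $\sqrt2\notin F$, then for all but finitely many such $K$ the group $\mathrm{Cl}(K(\eta))$ contains $(\mathbb Z/5)^2$.*

The exceptional set in Theorem 3 is not effective.

Pulling back torsion divisor classes to ideal classes is the method of Gillibert and Levin [GL]. The idea of detecting trivial pull-backs by rational points on a genus 2 curve is Derickx's. We apply both to a torsion class that is not defined over $\mathbb Q$. This leads to a twist of his curve, whose points we determine by the method of Flynn and Wetherell [FW] and Bruin [B].

Theorem D is used only in (b), in (d), and for the 2-part of (a). Our own arguments need no computer.

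## 2. The ideal classes

Let $X'$ be the genus 2 curve
$$Y^2=\Delta(v)=(v^4-1)(v^2+2v-1).$$
It has the automorphism $\sigma(v,Y)=(-1/v,\,Y/v^3)$, whose square is the hyperelliptic involution $\iota$.

Put $\varepsilon=\sqrt2-1$. There are two isomorphisms $X\to X'$, defined over $\mathbb Q$ and $\mathbb Q(\eta)$ respectively:
$$\pi_1(x,y)=\Big(\frac{x+1}{x-1},\frac{4y}{(x-1)^3}\Big),\qquad \pi_2(x,y)=\Big(\frac{\varepsilon x-1}{x+\varepsilon},\frac{4\sqrt2\,\varepsilon^2\eta\, y}{(x+\varepsilon)^3}\Big).$$
The first is checked by direct substitution. The second follows from the identity
$$\frac{(x+\varepsilon)^2}{2\varepsilon}\,\big(v^2+1,\ v^2-1,\ 2v\big)=\big(\sqrt2(x^2+1),\ -(x^2+2x-1),\ x^2-2x-1\big).\tag{1}$$
Both maps send non-cuspidal points to points with $v\ne0,\infty$.

Let $\Phi(v)=v^5+3v^4+v^3-v^2-2$. Then
$$\Phi+2=v^2(v+1)(v^2+2v-1),\qquad \Phi-2=(v+2)^2(v-1)(v^2+1).$$
Hence the function $g=\frac12\big(\Phi(v)+v(v+2)Y\big)$ satisfies
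$$g\circ\iota=g^{-1},\qquad g+g^{-1}=\Phi(v).\tag{2}$$

**Lemma 4.** *Let $N$ be a number field and let $Q\in X'(N)$ have $v(Q)\ne\infty$. Then $(g(Q))=\mathfrak a(Q)^5$ for a fractional ideal $\mathfrak a(Q)$ of $N$.*

*Proof.* Fix a prime of $N$. If $\operatorname{ord}v\ge0$, then (2) shows that $g$ is a unit there. If $\operatorname{ord}v<0$, then (2) gives $\operatorname{ord}g=\pm5\operatorname{ord}v$. ∎

Put $\kappa=(v^3+v^2-v+1+Y)/(2v)$. Since $(v^3+v^2-v+1)^2-\Delta=4v^2$, we have $\kappa\circ\iota=\kappa^{-1}$. Write $0_\pm=(0,\pm1)$, and let $\infty_\pm$ be the points at infinity where $Y/v^3=\pm1$. Then
$$\operatorname{div}g=5(\infty_--\infty_+),\qquad \operatorname{div}(g\circ\sigma)=5(0_+-0_-),$$
$$\operatorname{div}\kappa=0_--0_++2(\infty_--\infty_+).$$
Comparing divisors and evaluating at $(1,0)$ gives
$$g\circ\sigma=-g^2\kappa^{-5}.\tag{3}$$

**Lemma 5.** *Let $K$ be a number field with $\sqrt2\notin K$. Let $\tau$ be the generator of $\mathrm{Gal}(K(\eta)/K)$ with $\tau\eta=2\cos(3\pi/8)=\varepsilon\eta$. If $P\in Y_1(16)(K)$ and $Q=\pi_2P$, then $\tau(g(Q))=-g(Q)^{-2}\kappa(Q)^5$.*

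*Proof.* We have $\tau\sqrt2=-\sqrt2$ and $\tau\varepsilon=-1/\varepsilon$. Writing $Q=(v,Y)$, the formula for $\pi_2$ gives $\tau Q=(-1/v,-Y/v^3)=\iota\sigma Q$. Now apply (2) and (3). ∎

**Lemma 6.** *Let $N$ be a CM field with $\zeta_5\notin N$. Suppose that $\gamma\in N$ satisfies $\gamma\bar\gamma=1$ and generates the fifth power of a principal ideal. Then $\gamma=z^5$ with $z\in N$ and $z\bar z=1$.*

*Proof.* Write $\gamma=ub^5$ with $u$ a unit. Then $\gamma^2=\gamma/\bar\gamma=(u/\bar u)(b/\bar b)^5$. By Kronecker's theorem $u/\bar u$ is a root of unity. Its order is prime to 5, so it is a fifth power. Thus $\gamma^2$ is a fifth power, and therefore $\gamma=z^5$ for some $z\in N$. Finally, $z\bar z$ is a real fifth root of 1. ∎

## 3. A curve of genus 2

The notation of this section is local to it.

**Proposition 7.** *If $a,b$ are coprime integers and*
$$G(a,b)=40a^6+20a^4b^2+110a^2b^4-b^6$$
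*is a square, then $a^2=b^2=1$.*

### Step 1: a cubic field

Let $k=\mathbb Q(\alpha)$ with $\alpha^3-\alpha^2+2\alpha+2=0$. For the calculations below, note that $\alpha^4=-\alpha^2-4\alpha-2$.

The polynomial has discriminant $-200$. None of $-50,-8,-2$ is the discriminant of a cubic field, so $\mathcal O_k=\mathbb Z[\alpha]$. There is one real place, at which $\alpha\approx-0.65$.

Put $\rho=-2\alpha-1$. The prime 3 is inert, and
$$(2)=\mathfrak p^2\mathfrak q,\quad (5)=\mathfrak r^3,\qquad\text{where}\quad \mathfrak p=(\alpha),\quad\mathfrak q=(1+\alpha),\quad\mathfrak r=(\rho).$$
The Minkowski bound is less than 5, so $h(k)=1$.

The element $u=\alpha^2-\alpha-1$ is a unit, with inverse $3\alpha^2-5\alpha+9$. Modulo $\mathfrak p^2$ we have $\pm u\equiv1+\alpha$, whereas squares prime to $\mathfrak p$ are congruent to 1. Hence $-1$ and $u$ generate the units modulo squares. We also record
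$$5=\rho(\alpha^2-\alpha+3)^2,\qquad 1-\alpha^2=2\Big(\frac{1+\alpha}{\alpha}\Big)^2,\qquad 2\rho(1+\alpha^2)=(1-u)^2.\tag{4}$$

### Step 2: passing to a curve of genus 1

Put
$$\xi=24\alpha^2-40\alpha+74=10/\rho^2,\qquad A=\xi-110=4\rho(1-2\alpha^2),\qquad B=4\rho^2.$$
Then $\xi$ has minimal polynomial $T^3-110T^2-20T-40$, of discriminant $-2^{23}5^2$, and
$$G(a,b)=N_{k/\mathbb Q}(\xi a^2-b^2)=(\xi a^2-b^2)(b^4+Aa^2b^2+Ba^4).$$

Suppose $G(a,b)$ is a square. Reduction modulo 4 and 3 shows that $\gcd(a,6)=1$. If $2\mid b$ then $\operatorname{ord}_2G=3$, and if $5\mid b$ then $\operatorname{ord}_5G=1$. So $\gcd(b,10)=1$.

Since $\xi\equiv2\pmod 8$ and $\mathfrak r\mid\xi$, the factor $\xi a^2-b^2$ is congruent to 1 modulo 8 and is prime to 10. A common prime of the two factors would not divide $a$, so it would divide the discriminant above. The factors are therefore coprime, and $\xi a^2-b^2=\pm u^j\gamma^2$ with $j\in\{0,1\}$.

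Reduction modulo $\mathfrak p^2$ gives $j=0$. The norm is positive, so the sign is $+$. Thus the second factor is also a square, and $t=a/b$ is the first coordinate of a $k$-point on
$$C:\quad w^2=1+At^2+Bt^4.$$
We regard $C$ as an elliptic curve with origin $(0,1)$.

### Step 3: $C(k)$ has rank 1

For $U=\big((1+2\rho t^2)/(2t)\big)^2$ we have
$$U-2\rho\alpha^2=\Big(\frac w{2t}\Big)^2,\qquad U-2\rho=\Big(\frac{1-2\rho t^2}{2t}\Big)^2.$$
So $C$ is isogenous over $k$ to
$$E:\quad V^2=U(U-e_2)(U-e_3),\qquad e_2=2\rho\alpha^2,\quad e_3=2\rho.$$

We use complete 2-descent [S, Prop. X.1.4]. The map
$$\delta=(\delta_1,\delta_2,\delta_3)=(U,\ U-e_2,\ U-e_3)$$
embeds $E(k)/2E(k)$ into the triples of square classes with product 1. Each $\delta_j$ lies in $\langle-1,u,\alpha,2,5\rangle$.

By (4), the 2-torsion points with $U=0$ and $U=e_3$ have images $(1,-10,-10)$ and $(10,5,2)$. Also by (4), there is a $k$-point with $U=e_2+e_3$, and its image is $(1,10,10)$. These three triples generate a group $H$ of order 8. We show that every point of $E(k)$ has its image in $H$.

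*At $\mathfrak r$.* The local image has order 4, so it is generated by the two torsion images. After adding a 2-torsion point we may assume that all $\delta_j$ are squares at $\mathfrak r$. Since $\alpha\equiv2$ and $u\equiv1\pmod{\mathfrak r}$, this means $\delta_j\in\Gamma=\langle-1,u,2\alpha\rangle$.

*At $\mathfrak q$.* Here $k_{\mathfrak q}=\mathbb Q_2$ and $\alpha\equiv5\pmod 8$. The generators of $\Gamma$ map to the basis $-1,3,10$ of $\mathbb Q_2^\times/\mathbb Q_2^{\times2}$. The local image has order 8 and $H$ injects into it, so it equals $H$. Hence $\delta_1\in\{1,2\alpha\}$. Moreover, if $\delta_1=1$, then $\delta_2=\delta_3\in\{\pm1,\pm2\alpha\}$.

*At the real place.* Here $e_2,e_3>0$, so $\delta_1>0$. Since $\alpha<0$, we get $\delta_1=1$.

*At $\mathfrak p$.* Suppose $\delta_2=\delta_3=\pm2\alpha$, so that the point is not 2-torsion. Then $U$ has even valuation, while $U-e_2$ and $U-e_3$ have odd valuation. This forces both $\operatorname{ord}U=\operatorname{ord}e_2=4$ and $\operatorname{ord}U=\operatorname{ord}e_3=2$, a contradiction.

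Thus $\delta$ is $(1,1,1)$ or $(1,-1,-1)$, and both lie in $H$. So $E(k)/2E(k)$ has order 8, and the rank is 1.

### Step 4: Chabauty's method at 3

Let $k_3=k\otimes\mathbb Q_3$, with residue field $\mathbb F_{27}=\mathbb F_3(\alpha)$. For $0\neq\ell\in k_3$, let $\operatorname{lc}(\ell)\in\mathbb F_{27}^\times/\{\pm1\}$ be the reduction of $3^{-\operatorname{ord}\ell}\ell$.

The curve $C$ has good reduction at 3, since $B$ and $A^2-4B=-64\rho^2\alpha^2(1-\alpha^2)$ are units there. Let $\log:C(k_3)\to k_3$ be the logarithm attached to $dt/w$. By Step 3, $\log C(k)$ lies in a $\mathbb Q_3$-line. Hence **all nonzero elements of $\log C(k)$ have the same value of $\operatorname{lc}$.**

Let $R_1=(t_1,w_1)$ and $R_2=(t_2,w_2)$ be distinct integral points that are congruent modulo 3, with $w_1$ a unit. Integrating the power series of $1/w$ term by term gives
$$\log R_2-\log R_1\in\frac{t_2-t_1}{w_1}\big(1+3\mathbb Z_3[\alpha]\big),\tag{5}$$
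because $3^n/(n+1)\in3\mathbb Z_3$ for all $n\ge1$.

The point $R=(1,w_0)$ with $w_0=2\alpha^2+4\alpha+3$ lies on $C$, and $w_0\equiv-\alpha\rho\pmod3$. Euler's addition law
$$t(R_1+R_2)=\frac{t_1w_2+t_2w_1}{1-Bt_1^2t_2^2}$$
gives the classical triplication formula, which at $t=1$ reads
$$t(3R)=\frac{3+4A+6B-B^2}{1-6B-4AB-3B^2}.$$
Modulo 9 we have
$$A\equiv6\alpha^2+5\alpha,\quad B\equiv7\alpha^2+7\alpha+4,\quad AB\equiv4\alpha^2+4\alpha+5,\quad B^2\equiv\alpha^2+6\alpha+1.$$
So the numerator is $2\alpha^2+2\alpha+8$ and the denominator is $2\alpha^2+5\alpha+8$ modulo 9. The denominator is congruent to $-\alpha^3$ modulo 3. Therefore
$$t(3R)\equiv1+3\alpha^{-2}\pmod 9.$$
Apply (5) to $3R$ and whichever of $(1,\pm w_0)$ is congruent to it. This shows that the common value of $\operatorname{lc}$ is
$$(\alpha^2w_0)^{-1}=(\alpha^3\rho)^{-1}\quad\text{in }\mathbb F_{27}^\times/\{\pm1\}.$$

Now take the point $(t,w)$ from Step 2, with $t=a/b$ and $3\nmid a$.

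Suppose $3\mid b$. Use the chart $t'=1/t$, $w'=w/t^2$, in which $w'^2=B+At'^2+t'^4$ and $dt/w=-dt'/w'$. Our point is congruent to one of the $k$-points $(t',w')=(0,\pm2\rho)$, and it is distinct from that point because $b\neq0$. Since $t'\in\mathbb Q$, formula (5) in this chart gives $\operatorname{lc}=\rho^{-1}$. Then $\alpha^3=\pm1$ in $\mathbb F_{27}$, which is false.

So $3\nmid b$. After changing the signs of $t$ and $w$, our point is congruent to $R$. If $t\ne1$, then (5) gives $\operatorname{lc}=w_0^{-1}$. Then $\alpha^2=\pm1$ in $\mathbb F_{27}$, which is also false. Hence $a/b=\pm1$. ∎

## 4. The second class is nontrivial

Let $K$ be imaginary quadratic and let $P=(x,y)\in Y_1(16)(K)$. By Krumm's theorem $x\in\mathbb Q$. Since $Y_1(16)(\mathbb Q)=\emptyset$, we have $y\in\mathbb Q^\times\sqrt d$. Hence $Q=\pi_2P=(v,Y)$ lies in $X'(L)$. Put
$$\mathfrak c(P)=[\mathfrak a(Q)]\in\mathrm{Cl}(L)[5].$$

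**Proposition 8.** *If $\mathfrak c(P)$ is trivial, then $x\in\{1/117,-117\}$ and $d=-455$.*

*Proof.* A tilde denotes conjugation in $\mathbb Q(\sqrt2)$. We have $v\in\mathbb Q(\sqrt2)$ and $\tilde v=-1/v$, so $v\notin\mathbb Q$. Complex conjugation fixes $v$ and negates $Y$, so it inverts $g(Q)$. The only quadratic subfield of $L$ is $\mathbb Q(\sqrt2)$, so $[L(\zeta_5):L]=4$.

By Lemma 6, $g(Q)=z^5$ with $z\in L$ and $z\bar z=1$. By (2), $\theta=z+z^{-1}\in\mathbb Q(\sqrt2)$ is a root of
$$\theta^5-5\theta^3+5\theta=\Phi(v).\tag{6}$$
It is the only root in $\mathbb Q(\sqrt2)$. Indeed, the other roots are $\zeta z+(\zeta z)^{-1}$ with $\zeta$ a primitive fifth root of unity. If one of them lay in $L$, then $\zeta$ would have degree at most 2 over $L$.

*A change of variable.* Put $e=v+1$ and $n=e^2-1\neq0$, so that $\Phi(v)=e(n^2+n-2)-2n^2$. Define $Z$ by
$$\theta^2=e\theta+1-nZ,\tag{7}$$
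and put $p=Z^2-3Z+1$ and $q=2Z^2-Z-1$. Reducing powers of $\theta$ by (7) gives
$$\theta^5-5\theta^3+5\theta-\Phi(v)=n^2(p\theta+qe+2).$$
So $p\theta=-(qe+2)$. Substituting this into $p^2$ times (7) yields
$$\Psi(Z,v):=Mv^2+2(Z^5-1)v+M^*=0,\tag{8}$$
where $M=Z^5-5Z^2+5Z$ and $M^*=5Z^4-5Z^3+1$.

The polynomial $p$ has no root in $\mathbb Q(\sqrt2)$, so these steps are reversible: every root of $\Psi(\cdot,v)$ in $\mathbb Q(\sqrt2)$ comes through (7) from a root of (6) in $\mathbb Q(\sqrt2)$. Hence $Z$ is the unique root of $\Psi(\cdot,v)$ in that field. It is nonzero because $\Psi(0,v)=1-2v$.

*Descent to $\mathbb Q$.* We have the identity $Z^5v^2\,\Psi(1/Z,-1/v)=\Psi(Z,v)$. Conjugating (8) therefore shows that $1/\tilde Z$ is also a root of $\Psi(\cdot,v)$. By uniqueness, $\tilde Z=1/Z$.

Put $W=(Mv+Z^5-1)/p$. Equation (8) and the identity
$$(Z^5-1)^2-MM^*=p^2(Z^6+Z^5-5Z^3+Z+1)$$
give
$$W^2=Z^6+Z^5-5Z^3+Z+1.$$
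This is the auxiliary curve of [D], now over $\mathbb Q(\sqrt2)$. Using (8) again,
$$\tilde W=\frac{-M^*/v+1-Z^5}{Z^3p}=\frac{W}{Z^3}.$$

By Hilbert's Theorem 90, $Z=\mu/\tilde\mu$, where $\mu=b+a\sqrt2$ with coprime integers $a,b$. Then $W\tilde\mu^3$ is fixed by conjugation, so it is rational. Its square is
$$\mu^6+\mu^5\tilde\mu-5\mu^3\tilde\mu^3+\mu\tilde\mu^5+\tilde\mu^6=G(a,b).$$
By Proposition 7 we may take $\mu=1\pm\sqrt2$.

*Recovering $x$.* Multiplying (8) by $\tilde\mu^5$ gives
$$v^2+1\pm\sqrt2\,\big(59(v^2-1)+116v\big)=0.$$
By (1) this says $x^2+1\pm(1-234x-x^2)=0$. So $x\in\{1/117,\,0,\,-117\}$, and $x=0$ is a cusp. Finally,
$$f(-117)=117^6f(1/117)=-(3^2\cdot13)(10\cdot37^2)(14\cdot31^2),$$
which is $-455$ times a square. ∎

## 5. Two odd primes

**Proposition 9.** *If $d<0$ and $Y_1(16)(\mathbb Q(\sqrt d))\ne\emptyset$, then $d$ has at least two odd prime factors.*

We use the following classical facts [M, Ch. 4]. The equations $x^4+y^4=z^2$, $x^4+4y^4=z^2$ and $x^4-y^4=2z^2$ have no solutions in positive integers. Every positive solution of $x^4+y^4=2z^2$ has $x=y$.

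*Proof.* For $d\equiv1\pmod4$ the claim follows from Theorem D and genus theory. So let $d\not\equiv1\pmod 4$, and suppose that $d$ has at most one odd prime factor.

Since $f(-1/x)=f(x)/x^6$, we may take $x=r/s$ with $r,s$ coprime and positive. Then $d$ is the squarefree part of $-rsAB$, where
$$A=r^2+s^2,\qquad B=s^2-2rs-r^2>0.$$
If $rs$ were odd, then $A/2\equiv1$ and $B/2\equiv-rs\pmod 4$, giving $d\equiv1\pmod 4$. So $rs$ is even. It follows that $A,B$ are odd and that $r,s,A,B$ are pairwise coprime.

Hence at least one of $A,B$ is a square. If exactly one is, then each of $r,s$ is a square or twice a square.

Whenever $B=w^2$, reduction modulo 4 shows that $r$ is even. The coprime positive integers $(s-r\pm w)/2$ then have product $2(r/2)^2$. Therefore
$$r=2MN,\qquad s=(M+N)^2+N^2,\tag{9}$$
with $M,N$ coprime and positive, and $M$ odd.

*Case 1: only $A$ is a square.* This gives a positive solution of $x^4+y^4=z^2$ or $x^4+4y^4=z^2$, which is impossible.

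*Case 2: only $B$ is a square.* Consider all coprime positive pairs $(r,s)$ such that $rs$ is even, $s^2-2rs-r^2$ is a square, and each of $r,s$ is a square or twice a square. Choose one with $s$ minimal.

In (9), the odd numbers $s$ and $M$ are squares, and $N$ is a square or twice a square. If $N$ were odd, then $s\equiv5\pmod 8$. So $N$ is even. The primitive Pythagorean triple $(M+N,N,\sqrt s)$ gives
$$N=2r_1s_1,\qquad M+N=s_1^2-r_1^2,\qquad \sqrt s=r_1^2+s_1^2.$$
Then $s_1^2-2r_1s_1-r_1^2=M$ is a square. So $(r_1,s_1)$ is a pair of the same kind with $s_1<s$, a contradiction.

*Case 3: both are squares.* Besides (9), we have $r=2M'N'$ and $s=M'^2-N'^2$ with $M',N'$ coprime and positive. By (9), $s\equiv1\pmod 4$, so $M'$ is odd and $N'$ is even. Since $MN=M'N'$, we can write
$$M'=ab,\qquad N'=ce,\qquad M=ac,\qquad N=be,$$
with $a,b,c,e$ positive and pairwise coprime, and $e$ even. Equating the two expressions for $s$ gives
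$$(a^2-2e^2)b^2-2ae\,bc-(a^2+e^2)c^2=0.\tag{10}$$

The discriminant of this form in $b,c$ must be a square, so $a^4-2e^4=z^2$ for some integer $z$. The coprime positive integers $(a^2\pm z)/2$ have product $8(e/2)^4$. Thus
$$a^2=U^4+8V^4,\qquad e=2UV,$$
with $U,V$ coprime and positive, and $U$ odd. The number $a$ is not a square, because $x^4-y^4=2z^2$ has no positive solution.

Now $r=4abcUV$, and $a,b,c,U,V$ are pairwise coprime. So $a$ contributes an odd prime to $d$, and therefore $U$ must be a square, say $U=U_0^2$.

The coprime integers $(a\pm U^2)/2$ have product $2V^4$. Hence $V=U_1V_1$ and $U_0^4=\pm(U_1^4-2V_1^4)$. The plus sign is impossible by the classical facts. The minus sign forces $U_0=U_1=V_1$, and so $U=V=1$ by coprimality.

Then $a=3$ and $e=2$, and (10) becomes $(b-13c)(b+c)=0$. So $r=156$ and $39\mid d$, a contradiction. ∎

## 6. Proof of Theorem 1 and Corollary 2

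### A class number formula

By Proposition 9 we may assume $m>1$. Let $\varphi$ be the even character modulo 16 with $\varphi(3)=i$, so that $\varphi(5)=-i$ and $\varphi(7)=-1$. Put $\varphi'=\chi_2\varphi$ and $\chi=\left(\frac\cdot m\right)$. The field $L$ corresponds to the odd quartic character $\psi=\varphi'\chi$, of conductor $16m$.

Writing residues modulo $16m$ as $mj+16n$, we get
$$B_{1,\psi}=\sum_{a\bmod 16m}\psi(a)\Big\{\frac a{16m}\Big\}=\varphi'(m)\sum_{0<j<16}\varphi'(j)\sum_{0\le n<m}\chi(n)\Big\{\frac j{16}+\frac nm\Big\}.$$
The inner sum equals $\frac1m\sum_n n\chi(n)-\chi(-1)S_j$. Its first term is independent of $j$ and so contributes nothing. Also $S_{16-j}=-\chi(-1)S_j$ and $\varphi'(-1)=-\chi(-1)$. Hence
$$B_{1,\psi}=-2\chi(-1)\varphi'(m)\,\beta_d.\tag{11}$$

The only roots of unity in $L$ are $\pm1$. The Hasse unit index of $L$ is 1. Indeed, if a unit satisfied $\bar u=-u$, then $-u^2$ would be a totally positive unit of $\mathbb Q(\sqrt2)$, hence a square, forcing $i\in L$. The analytic class number formula [W, Thm. 4.17] now gives
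$$h(L)=\tfrac12|B_{1,\psi}|^2=2|\beta_d|^2.$$

Summing Jacobi symbols gives the following table. Here $\chi_2$ is trivial, except in the last row, where $\chi_2=\left(\frac{-8}{\cdot}\right)$.

| $d$ | $S_1,S_3,S_5,S_7$ | $\beta_d$ | $\beta_d \bmod (2-i)$ | $h(L)$ |
|---|---|---|---|---|
| $-15$ | $0,2,3,3$ | $-3-i$ | $0$ | $20$ |
| $-455$ | $11,23,21,25$ | $-14+2i$ | $0$ | $400$ |
| $-815$ | $20,34,33,33$ | $-13+i$ | $4$ | $340$ |
| $-1810$ | $5,12,13,-6$ | $-1+25i$ | $4$ | $1252$ |

### Part (a)

If $d\ne-455$, then $\mathfrak c(P)$ has order 5 by Proposition 8. If $d=-455$, then $5\mid h(L)$ by the table.

Let $t$ be the number of finite primes ramified in $L/\mathbb Q(\sqrt2)$. The base field has class number 1, and its totally positive units are squares. So the ambiguous class number formula gives $|\mathrm{Cl}(L)[2]|=2^{t-1}$. The prime above 2 ramifies, and so does every prime above an odd prime factor of $d$. By Proposition 9, $t\ge3$.

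### Part (b)

The groups $\mathrm{Cl}(K)[5]$ and $\mathrm{Cl}(L)[5]$ are nontrivial by Theorem D and (a). Both inject into $\mathrm{Cl}(K(\eta))$, since the relative degrees are prime to 5.

The automorphism of $K(\eta)/K$ sending $\eta$ to $-\eta$ acts trivially on the first group. On $L$ it is complex conjugation, which acts on $\mathrm{Cl}(L)$ by inversion because $h(\mathbb Q(\sqrt2))=1$. So the two images meet trivially.

### Part (c)

The case $d=-455$ is in the table. Otherwise $\mathfrak c=\mathfrak c(P)$ has order 5, and $\tau\mathfrak c=\mathfrak c^{-2}$ by Lemma 5. The element $\tau$ generates $\mathrm{Gal}(L/\mathbb Q)$, and $\psi(\tau)^{-1}=-i\equiv-2\pmod{2-i}$. So the Galois group acts on $\mathfrak c$ through $\psi^{-1}$ modulo $2-i$.

Stickelberger's theorem [W, Lemma 6.9 and Thm. 6.10] says that, for $c$ prime to $16m$, the element
$$(c-\sigma_c)\sum_{a\in(\mathbb Z/16m)^\times}\Big\{\frac a{16m}\Big\}\sigma_a^{-1}$$
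lies in $\mathbb Z[\mathrm{Gal}(L/\mathbb Q)]$ and annihilates $\mathrm{Cl}(L)$. Here $\sigma_a$ is induced by $\zeta_{16m}\mapsto\zeta_{16m}^a$. Hence $2-i$ divides $(c-\psi(c)^{-1})B_{1,\psi}$.

Choose $c\equiv9\pmod{16}$ and $c\equiv1\pmod{5m}$. Then $c-\psi(c)^{-1}=c+1\equiv2\pmod5$, and (11) gives the claim.

### Part (d)

By Proposition 9 the discriminant of $K$ has at least three prime factors. By genus theory, $\mathrm{Cl}(K)$ contains $(\mathbb Z/2)^2$. Since $d\ne-15$, Theorem D supplies a class of order 5. This completes the proof of Theorem 1.

Corollary 2 follows from (c) and the last two rows of the table. ∎

## 7. Proof of Theorem 3

**Lemma 10.** *The cover $D$ of $X'$ given by $z^5=g$ has genus 6. Over $\overline{\mathbb Q}$ it is neither hyperelliptic nor bielliptic.*

*Proof.* We have $\operatorname{div}g=5(\infty_--\infty_+)$, and $\infty_--\infty_+$ is not principal. So $D\to X'$ is connected and étale of degree 5, and $D$ has genus 6.

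Suppose $j$ is an involution of $D$ whose quotient has genus at most 1. Two distinct such involutions would force the genus of $D$ to be at most 5, by the Castelnuovo–Severi inequality. So $j$ is unique, and hence central in $\mathrm{Aut}(D)$. It therefore descends to an involution $j'\ne1$ of $X'$.

The lifts $z\mapsto\zeta/z$ of $\iota$ do not commute with the deck group, so $j'\ne\iota$. By (3), $\sigma$ lifts to $D$ through $z\mapsto-z^2/\kappa$. Hence $j'$ commutes with $\sigma$.

An automorphism acting as a scalar on $\langle dv/Y,\ v\,dv/Y\rangle$ fixes $v$. It is thus $1$ or $\iota$, and the scalar is $\pm1$. So $j'$ has eigenvalues $1,-1$ on this space, while $\sigma$ has eigenvalues $i,-i$. Since they commute, $j'\sigma$ acts as a scalar $\pm i$, a contradiction. ∎

**Lemma 11.** *Fix a totally real field $F$. As $N$ ranges over its totally imaginary quadratic extensions, there are in total only finitely many $Q\in X'(N)$ with $v(Q)\ne\infty$ for which the class*
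$$\mathfrak c^-(Q)=\big[\mathfrak a(Q)/\overline{\mathfrak a(Q)}\big]\in\mathrm{Cl}(N)[5]$$
*is trivial.*

*Proof.* At most one $N$ contains $\zeta_5$, and it contributes finitely many points by Faltings' theorem. For the other $N$, put $\gamma=g(Q)$ and suppose $\mathfrak c^-(Q)$ is trivial. By Lemma 6, $\gamma/\bar\gamma=z_0^5$ with $z_0\in N$.

The element $\nu=\gamma\bar\gamma\in F^\times$ generates the fifth power of an ideal of $F$. So its class lies in a finite subgroup of $F^\times/F^{\times5}$ depending only on $F$. From $\gamma^2=\nu z_0^5$ we get
$$\gamma=\nu^3(z_0^3/\gamma)^5.$$
Hence $Q$ lifts to a point of degree at most 2 over $F$ on one of finitely many twists $\delta z^5=g$ of $D$, with $\delta\in F^\times$.

Harris and Silverman [HS] proved that a curve of genus at least 2 that is neither hyperelliptic nor bielliptic has only finitely many points of degree at most 2 over a given number field. By Lemma 10 this applies to each twist. ∎

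*Proof of Theorem 3.* For each $K$ choose $P\in X(K)\setminus X(F)$. Then $K=F(P)$, so discarding finitely many points discards only finitely many fields. In particular we may assume that $P$ is not a cusp.

By Lemma 11, $\mathfrak c^-(\pi_1P)$ has order 5 for all but finitely many $K$. It lies in the kernel of the norm map $\mathrm{Cl}(K)\to\mathrm{Cl}(F)$. This map is surjective because $K/F$ ramifies at the infinite places. So $5\mid h(K)/h(F)$.

Now suppose $\sqrt2\notin F$, so that $\sqrt2\notin K$. Apply Lemma 11 to the totally real field $F(\eta)$. For all but finitely many $K$, both $\mathfrak c^-(\pi_1P)$ and $\mathfrak c^-(\pi_2P)$ have order 5 in $\mathrm{Cl}(K(\eta))$. The automorphism $\tau$ fixes the first class. It commutes with complex conjugation, so by Lemma 5 it raises the second class to the power $-2$. The two classes are therefore independent. ∎
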